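\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{cons}[prop]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\ZK}{\mathcal{Z}_{\mathcal{K}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mg}{\mathrm{mg}}
\newcommand{\lad}{\rightsquigarrow}
\DeclareMathOperator{\spn}{span}

\title[Lowest-degree higher Massey products]{Lowest-degree higher Massey products in moment-angle complexes: classification, vanishing and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we classify the non-trivial multigraded $n$-fold Massey products of three-dimensional classes in moment-angle complexes by an explicit condition on a graph. This extends the classification of triple products due to Denham--Suciu and Grbi\'c--Linton. We deduce that for $n\geqslant4$ every one of these products contains zero once arbitrary defining systems are allowed. In particular, the standard examples over $2$-truncated cubes are trivial as Massey products of spaces. We then construct, for every $n$, a moment-angle manifold with an $n$-fold product of three-dimensional classes that is non-zero for every defining system.
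\end{abstract}

\maketitle

\section{Introduction}

The cohomology of the moment-angle complex $\ZK$ of a simplicial complex $\K$ is the Koszul homology of the face ring of $\K$. Its Massey products obstruct both the formality of the space and the Golod property of the ring. The first positive degree in which there can be cohomology is three, and $H^3(\ZK)$ has one generator for each missing edge of $\K$. This paper concerns Massey products of all orders in that degree.

Triple products are well understood. Baskakov~\cite{Ba} found the first non-trivial ones. Denham and Suciu~\cite{DS}, and then Grbi\'c and Linton~\cite{GL1}, showed that a non-trivial product of three generators of $H^3(\ZK)$ occurs exactly when the $1$-skeleton contains one of eight induced subgraphs. This criterion is still the usual test; see~\cite{BK}. In higher orders there have been constructions but no classification. Limonchenko~\cite{L1,L2} gave an $n$-fold product of three-dimensional classes over a $2$-truncated cube for each $n$, and this family underlies much later work~\cite{BL,LM}. Grbi\'c and Linton~\cite{GL2} generalised it by deleting stars from joins and by stretching edges.

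Two notions of Massey product need to be distinguished. The cellular cochains of $\ZK$ are graded by sets of vertices. A \emph{multigraded} product uses only defining systems that respect this grading. The \emph{ordinary} product, which is the homotopy invariant, uses all defining systems. For triple products the two notions of triviality agree. The higher products in \cite{L2,GL2} are defined in the ordinary sense, but the computations treat only multigraded systems; see \cite[Lemma~3.3]{L2} and \cite[Section~2.2]{GL2}. We show that the distinction changes the answer.

Our first result is a classification of multigraded products of every order. By Theorem~\ref{thm:trivial}, a product of missing edges contains zero if and only if the complementary graph contains a chain of \emph{ladders}, each of which is a star deletion pattern of the kind used in \cite{L1,GL2}. Theorem~\ref{thm:class} gives three explicit conditions on the graph that hold if and only if the product is defined and non-trivial. The answer does not depend on the coefficients, and for $n=3$ it consists of the eight known graphs. Both theorems apply more generally to generators of $\widetilde H^0(\K_J)$ for full subcomplexes $\K_J$ with two components. The proofs interpret a defining system as a configuration of subspaces and degenerate it along a suitable flag.

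Our second result is a vanishing theorem. Theorem~\ref{thm:vanish} says that, for $n\geqslant4$, an ordinary product of $n$ disjoint missing edges contains zero whenever it has a multigraded defining system. Thus Limonchenko's products of order at least four are trivial in the ordinary sense. So are the products of \cite[Theorem~3.17]{GL2} obtained from joins of four or more $0$-spheres. They remain non-trivial in the multigraded sense, and Limonchenko's manifolds remain non-formal (Example~\ref{ex:four}).

This reopens the question of whether three-dimensional classes in moment-angle complexes support non-trivial ordinary products of every order. Our third result, Theorem~\ref{thm:exist}, shows that they do, already in moment-angle manifolds over $2$-truncated cubes. Each class is a sum of two generators, and the second summand rules out the defining systems that cause vanishing.

The interpretation of defining systems by triangular matrices and flat connections is classical \cite{Dw,BT}. The observation that non-trivial lowest-degree triple products are decomposable is due to Denham and Suciu \cite[Theorem~6.1.1]{DS}. Its extension to all orders explains the vanishing theorem.

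\section{Preliminaries}

\subsection{Moment-angle complexes}

The coefficient ring $\kk$ is a field or $\mathbb Z$. Let $\K$ be a simplicial complex on a finite ordered set $V$, every element of which is a vertex. Write $\ZK=(D^2,S^1)^{\K}$, and let $\kk[\K]$ be the face ring, with generators $t_v$. Put
\[
R=\bigl(\Lambda\otimes\kk[\K]\bigr)/(t_v^2,\,u_vt_v),\qquad \Lambda=\Lambda[u_v:v\in V],
\]
where $\deg u_v=1$, $\deg t_v=2$ and $du_v=t_v$. This is the cellular cochain algebra of $\ZK$ \cite[Section~4.5]{BP}. It is quasi-isomorphic to the singular cochain algebra \cite{Fr}, so it computes Massey products in $\ZK$.

For $J\subset V$, let $u_J$ be the ordered product of the $u_v$ with $v\in J$. Let $R_J$ be spanned by the monomials that involve exactly the vertices of $J$. Then $R=\bigoplus_JR_J$, and
\begin{equation}\label{eq:overlap}
R_IR_J=0\quad\text{if }I\cap J\neq\varnothing.
\end{equation}
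The \emph{level} of a monomial is its number of factors $t_v$. The level $p+1$ part of $R_J$ is the reduced cochain group $\widetilde C^p(\K_J)$ of the full subcomplex on $J$, placed in degree $p+|J|+1$. The algebra of a full subcomplex is a retract of $R$. We may therefore pass to any full subcomplex supporting the given classes when deciding whether a Massey product is defined or trivial.

The derivations $\theta_v=t_v\,\partial/\partial u_v$ anticommute, square to zero and have sum $d$. The elements $\theta_vu_J$ with $v\in J$ form a basis of $R_J$ in level one. The elements $\theta_v\theta_wu_J$, one for each edge of $\K_J$, form a basis in level two. For $v\in I$ and $w\in J$,
\begin{equation}\label{eq:product}
(\theta_vu_I)(\theta_wu_J)=(-1)^{|I|}\,\theta_v\theta_w(u_Iu_J).
\end{equation}

\subsection{Massey products}

\begin{defn}
A \emph{defining system} for $\alpha_1,\dots,\alpha_n\in H^*(R)$ is a family $(a_{ik})$, indexed by $1\leqslant i\leqslant k\leqslant n$ with $(i,k)\neq(1,n)$, such that $a_{jj}$ represents $\alpha_j$, $\deg a_{ik}=1+\sum_{j=i}^k(\deg\alpha_j-1)$, and
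\begin{equation}\label{eq:MC}
da_{ik}=\sum_{r=i}^{k-1}\overline{a}_{ir}\,a_{r+1,k},\qquad \overline a=(-1)^{1+\deg a}a.
\end{equation}
Its \emph{associated cocycle} is the right-hand side for $(i,k)=(1,n)$. The classes of these cocycles form the product $\langle\alpha_1,\dots,\alpha_n\rangle$. It is \emph{defined} if it is non-empty and \emph{trivial} if it contains zero. A \emph{null system} is a solution of \eqref{eq:MC} that includes $a_{1n}$; one exists exactly when the product is trivial.

Suppose that $\alpha_j\in H^*(R_{J_j})$ for disjoint sets $J_j$, and put $J_{ik}=J_i\cup\dots\cup J_k$. A system is \emph{multigraded} if $a_{ik}\in R_{J_{ik}}$ for all $i,k$. Such systems give the subset $\langle\alpha_1,\dots,\alpha_n\rangle_\mg$.
\end{defn}

Multiplying the classes by units does not affect whether a product is defined or trivial. The representatives $a_{jj}$ may be fixed in advance \cite[Theorem~3]{Kr}.

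\begin{lemma}\label{lem:low}
For $n\leqslant4$, the ordinary product is defined if and only if the multigraded one is. For $n\leqslant3$, the same holds for triviality.
\end{lemma}

\begin{proof}
Fix $a_{jj}\in R_{J_j}$. If $k-i\leqslant2$, every product in \eqref{eq:MC} has a factor $a_{jj}$. Hence the components of the $a_{ik}$ in $R_{J_{ik}}$ satisfy these equations too.
\end{proof}

\section{Multigraded Massey products via configurations of subspaces}\label{sec:class}

A \emph{two-component class} is a generator of $\widetilde H^0(\K_J)\cong\kk$, where $\K_J$ has exactly two connected components. Its degree is $|J|+1$. The case $|J|=2$ is the class of a missing edge.

In this section and the next, $\alpha_1,\dots,\alpha_n$ are two-component classes on disjoint sets $J_1,\dots,J_n$ with union $V$. Let $\Pi_j$ be the pair of components of $\K_{J_j}$. Let $G$ be the graph on $\Pi_1\cup\dots\cup\Pi_n$ in which two components are adjacent if an edge of $\K$ joins them. For missing edges, $G$ is the $1$-skeleton of $\K$. We write $v\sim w$ for adjacency, and $v\to w$ if moreover $v\in\Pi_j$ and $w\in\Pi_l$ with $j<l$.

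A multigraded system has the form
\[
a_{ik}=\sum_{v\in J_{ik}}f_{ik}(v)\,\theta_v(u_{J_i}\cdots u_{J_k})
\]
for functions $f_{ik}\colon J_{ik}\to\kk$. By \eqref{eq:product}, equation \eqref{eq:MC} says that
\begin{equation}\label{eq:edge}
f_{ik}(w)-f_{ik}(v)=\sum_{r=j}^{l-1}f_{ir}(v)f_{r+1,k}(w)
\end{equation}
for each edge with $v\in J_j$, $w\in J_l$ and $i\leqslant j\leqslant l\leqslant k$. For $(i,k)=(1,n)$, the right-hand side is the coefficient $\omega(v,w)$ of the associated cocycle. The case $j=l$ says that the $f_{ik}$ are functions on the vertices of $G$. The two values of $f_{jj}$ differ by a unit.

Let $e_0,\dots,e_n$ be a basis of $\kk^{n+1}$. For $v\in\Pi_j$, let $C_v$ be spanned by
\[
c_i(v)=e_{i-1}-\sum_{k=j}^nf_{ik}(v)e_k,\qquad 1\leqslant i\leqslant j.
\]
For $v\to w$ with $w\in\Pi_l$, equation \eqref{eq:edge} is the coefficient of $e_k$ in
\begin{equation}\label{eq:vector}
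c_i(v)=c_i(w)-\sum_{r=j}^{l-1}f_{ir}(v)\,c_{r+1}(w).
\end{equation}
The first $l$ coordinates of the two sides always agree, and they determine a vector of $C_w$. Thus the equations of a null system say precisely that $C_v\subset C_w$ whenever $v\to w$.

\subsection{Trivial products}

\begin{defn}
A \emph{realisation} of $G$ over a field $\FF$ assigns a $j$-dimensional subspace $C_v\subset\FF^{n+1}$ to each $v\in\Pi_j$, so that the two vertices of each $\Pi_j$ receive different subspaces and $C_v\subset C_w$ whenever $v\to w$.

A \emph{ladder} from $\Pi_p$ to $\Pi_q$, where $p<q$, consists of vertices $v_j\in\Pi_j$ for $p\leqslant j<q$ and $w_k\in\Pi_k$ for $p<k\leqslant q$, such that
\[
v_j\neq w_j\quad(p<j<q),\qquad v_j\not\sim w_k\quad(p\leqslant j<k\leqslant q).
\]
We then write $v_p\lad w_q$. A \emph{chain of ladders} is a sequence $z_0\lad z_1\lad\dots\lad z_s$ with $z_0\in\Pi_1$ and $z_s\in\Pi_n$.
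\end{defn}

Given a complete flag $W=H_0\supset\dots\supset H_m\supset H_{m+1}=0$ and a subspace $U\subset W$, put
\[
S(U)=\{i: U\cap H_i\neq U\cap H_{i+1}\}.
\]
Then $|S(U)|=\dim U$, and $U\subset U'$ implies $S(U)\subset S(U')$. Over an infinite field, a \emph{general} hyperplane through a proper subspace $Q$ means one containing none of finitely many given subspaces that do not lie in $Q$.

\begin{lemma}\label{lem:flag}
Let $W$ have dimension $m+1$ over an infinite field. Let $U_j\neq U_j'$ be subspaces of dimension $j$ for $1\leqslant j\leqslant m$, and let $0\neq\varphi\in W^*$. There is a complete flag with $\varphi(H_m)\neq0$ such that, for each $j$, the sets $S(U_j)$ and $S(U_j')$ are, in some order,
\[
\{0,\dots,j-1\}\quad\text{and}\quad\{0,\dots,j-2\}\cup\{r(j)\},\qquad r(j)\geqslant j.
\]
\end{lemma}

\begin{proof}
We use induction, the case $m=0$ being empty. Choose a line $Q\in\{U_1,U_1'\}$ that differs from $U_2\cap U_2'$ if $m\geqslant2$, and from $\ker\varphi$ if $m=1$. Let $H_1$ be a general hyperplane through $Q$. It contains exactly one of $U_1,U_1'$, it differs from $\ker\varphi$, and it contains no $U_j$ or $U_j'$ with $j\geqslant2$.

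Suppose that $U_j\cap H_1=U_j'\cap H_1$ for some $j\geqslant2$. Then $U_j\cap U_j'$ has dimension $j-1$ and lies in $H_1$, hence in $Q$. This forces $j=2$ and $U_2\cap U_2'=Q$, which was excluded. So the inductive hypothesis applies in $H_1$ to these intersections and to $\varphi|_{H_1}$.
\end{proof}

\begin{theorem}\label{thm:trivial}
For $n\geqslant2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $0\in\langle\alpha_1,\dots,\alpha_n\rangle_\mg$.
\item[(b)] $G$ has a realisation over an infinite field.
\item[(c)] $G$ has a chain of ladders.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a)$\Rightarrow$(b), take the $C_v$ of a null system and extend scalars.

For (b)$\Rightarrow$(c), apply Lemma~\ref{lem:flag} with $m=n$. Let $v_j\in\Pi_j$ be the vertex whose set is $\{0,\dots,j-2\}\cup\{r(j)\}$, and let $\bar v_j$ be the other one. Divide $\{1,\dots,n\}$ into maximal intervals on which $r$ is constant. On such an interval $[p,q]$, the value $r$ is at least $q$ and belongs to the sets of $v_p,\dots,v_q$. It does not belong to the set of $\bar v_k$ for $k\leqslant q$, nor to that of $v_{q+1}$. Hence $v_p\lad v_{q+1}$ if $q<n$, and $v_p\lad\bar v_n$ if $p<q=n$. These ladders form a chain.

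For (c)$\Rightarrow$(a), each $j<n$ satisfies $p\leqslant j<q$ for a unique ladder from $\Pi_p$ to $\Pi_q$ in the chain. Take $v_j$ from this ladder and put $r(j)=q-1$. Let $v_n$ be the end of the chain and put $r(n)=n$. With $\bar v_j$ the other vertex of $\Pi_j$, define
\[
C_{\bar v_j}=\spn(e_0,\dots,e_{j-1}),\qquad
C_{v_j}=\spn(e_0,\dots,e_{j-2},\,e_{j-1}+\dots+e_{r(j)}).
\]
These correspond to $f_{jk}(v_j)=-1$ for $j\leqslant k\leqslant r(j)$, with all other values zero. Between different pairs, an inclusion $C_v\subset C_w$ from the lower pair to the higher can fail only if $v=v_j$ and $w$ is one of $\bar v_{j+1},\dots,\bar v_{r(j)},v_{r(j)+1}$. None of these vertices is adjacent to $v_j$. So we have a null system over $\kk$.
\end{proof}

\subsection{A construction of defining systems}

The following construction allows the partition of $V$ to vary. This freedom will be essential in Section~\ref{sec:vanish}.

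\begin{cons}\label{cons:AB}
Let $V=A\sqcup B$. Let $\sigma\colon A\to\kk$ and $\tau\colon B\to\kk$ be constant on the components of $\K_A$ and $\K_B$. Call an ordered partition $P_1,\dots,P_m$ of $V$ \emph{admissible} if $P_1\subset A$, $P_m\subset B$, and no edge joins $B\cap P_j$ to $A\cap P_l$ for $j\leqslant l$. Put $\tau_k=1$ for $k<m$ and $\tau_m=\tau$. On $P_i\cup\dots\cup P_k$, for $(i,k)\neq(1,m)$, define
\[
f_{1k}=\begin{cases}\sigma&\text{on }A,\\0&\text{on }B,\end{cases}
\qquad
f_{ik}=\begin{cases}-\tau_k&\text{on }B\cap P_i,\\0&\text{elsewhere}\end{cases}
\quad(i\geqslant2).
\]
\end{cons}

\begin{prop}\label{prop:AB}
These functions give a multigraded defining system on $P_1,\dots,P_m$, with associated cocycle
\[
-\sum_{v\in A,\ w\in B}\sigma(v)\tau(w)\,\theta_v\theta_w(u_{P_1}\cdots u_{P_m}).
\]
Up to sign, this cocycle does not depend on the admissible partition.
\end{prop}

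\begin{proof}
The derivation of \eqref{eq:edge} did not use the number of components, so we check that equation on an edge with $v\in P_j$, $w\in P_l$ and $j\leqslant l$. If $j=l$ or $w\in A$, then $v$ and $w$ lie on the same side of $A\sqcup B$, and both sides of \eqref{eq:edge} vanish.

Suppose that $j<l$ and $w\in B$. The left side is $-f_{ik}(v)$ and the right side is $-f_{i,l-1}(v)\tau_k(w)$. These agree for $k<m$. For $k=m$ and $i\geqslant2$, both vanish unless $v\in B$, and then $\tau(v)=\tau(w)$. For $(i,k)=(1,m)$, the right side is $-\sigma(v)\tau(w)$ if $v\in A$, and is zero otherwise.
\end{proof}

\subsection{Non-trivial products}

\begin{defn}\label{def:obstruction}
Let $n\geqslant3$. We call $G$ an \emph{obstruction graph} if the pairs $\Pi_j$ with $1<j<n$ can be labelled $\{x_j,y_j\}$ so that, for
\[
A=\Pi_1\cup\{y_2,\dots,y_{n-1}\},\qquad B=\{x_2,\dots,x_{n-1}\}\cup\Pi_n,
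\]
the following conditions hold.
\begin{enumerate}
\item[(O1)] $x_j\not\sim y_k$ for $1<j<k<n$.
\item[(O2)] No path within $A$ joins the two vertices of $\Pi_1$, and no path within $B$ joins the two vertices of $\Pi_n$.
\item[(O3)] If $v\in A\cap\Pi_p$ and $w\in B\cap\Pi_q$ are non-adjacent and $p<q$, then $v\sim y_k$ or $x_k\sim w$ for some $k$ with $p<k<q$.
\end{enumerate}
We also write $A$ and $B$ for the corresponding subsets of $V$.
\end{defn}

\begin{lemma}\label{lem:O3}
Under \textup{(O1)} and \textup{(O2)}, condition \textup{(O3)} holds if and only if $G$ has no chain of ladders.
\end{lemma}

\begin{proof}
A chain contains a ladder that starts in $A$ and ends in $B$. Take a shortest such ladder $v_p\lad w_q$ in $G$. Since $v_p\lad w_k$ for $p<k<q$, each of these $w_k$ lies in $A$. Thus $w_k=y_k$ and $v_k=x_k$, and (O3) fails for $v_p,w_q$.

Conversely, if (O3) fails for $v,w$, then $v\lad w$ by (O1). We extend this ladder to a chain. Given $y_k$, choose $p<k$ maximal such that some $z\in A\cap\Pi_p$ is not connected to $y_k$ within $A$. Such a $p$ exists by (O2). Then $z$ is adjacent to none of $y_{p+1},\dots,y_k$, so $z\lad y_k$. By induction, a sequence of ladders leads from $\Pi_1$ to each $y_k$. In the same way, a sequence of ladders leads from each $x_j$ to $\Pi_n$.
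\end{proof}

To treat defining systems we need a version of Lemma~\ref{lem:flag} with one more constraint. It has a single exceptional configuration.

\begin{lemma}\label{lem:flag2}
In the situation of Lemma~\ref{lem:flag}, let $m\geqslant1$ and $0\neq\delta\in W$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There is a complete flag with $\delta\notin H_1$, $\varphi(H_m)\neq0$ and $S(U_j)\neq S(U_j')$ for all $j$.
\item[(ii)] There is a flag $0=Q_0\subset\dots\subset Q_m=\ker\varphi$ with $\delta\notin Q_m$ and $\{U_j,U_j'\}=\{Q_j,\,Q_{j-1}+\spn(\delta)\}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T_k=U_{k+1}\cap U_{k+1}'$ for $k<m$, and $T_m=\ker\varphi$. Suppose that the pairs with $j<k$ have the form in (ii), with $Q_j=T_j$ and $\delta\notin Q_{k-1}$. This holds for $k=1$. Since $\delta\notin T_{k-1}$, at most one member of the $k$th pair contains $\delta$. If one contains $\delta$ and the other equals $T_k$, put $Q_k=T_k$. Then we have (ii) if $k=m$, and otherwise we proceed to $k+1$.

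In the remaining case, some $Q\in\{U_k,U_k'\}$ satisfies $\delta\notin Q$ and $Q\neq T_k$. Let $H_1$ be a general hyperplane through $Q$. Then $\delta\notin H_1$ and $H_1\neq\ker\varphi$. For $j\leqslant k$, exactly one of $U_j,U_j'$ lies in $H_1$, so their sets $S$ will differ at $0$. For $j>k$, their intersections with $H_1$ have dimension $j-1$. These intersections are distinct, because a $(j-1)$-dimensional space $U_j\cap U_j'$ can lie in $Q$ only if $j=k+1$ and $T_k=Q$. Apply Lemma~\ref{lem:flag} in $H_1$ to these intersections, adding arbitrary pairs in dimensions less than $k$. This gives (i).
\end{proof}

\begin{prop}\label{prop:rigid}
Let $n\geqslant3$. If $\langle\alpha_1,\dots,\alpha_n\rangle_\mg$ is defined and non-trivial, then $G$ has a labelling satisfying \textup{(O1)} and \textup{(O2)}.
\end{prop}

\begin{proof}
Take a defining system and extend scalars to an infinite field. Put $W=\spn(e_1,\dots,e_{n-1})$. For $v\in\Pi_j$ and $2\leqslant i\leqslant j$, let $\bar c_i(v)\in W$ be $c_i(v)$ with its $e_n$-term removed. Let $W_v$ be the span of these vectors, so $\dim W_v=j-1$. Define $b_v\in W$ and $\psi_v\in W_v^*$ by
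\[
b_v=\sum_{k=j}^{n-1}f_{1k}(v)e_k,\qquad \psi_v(\bar c_i(v))=f_{in}(v).
\]
Equation \eqref{eq:vector} holds for $i\geqslant2$, and it holds modulo $e_n$ for $i=1$. Hence, for $v\to w$,
\begin{equation}\label{eq:data}
W_v\subset W_w,\qquad \psi_w|_{W_v}=\psi_v,\qquad b_v-b_w\in W_w,\qquad \omega(v,w)=\psi_w(b_v-b_w).
\end{equation}
Let $\delta$ be the difference of the two vectors $b_v$ for $v\in\Pi_1$. Let $\varphi\in W^*$ be the difference of the two functionals $\psi_w$ for $w\in\Pi_n$. Since each $f_{jj}$ takes two values, $\delta$ and $\varphi$ are non-zero, and each interior pair has two distinct spaces $W_v$. Apply Lemma~\ref{lem:flag2} with $m=n-2$.

Suppose that (i) holds. Write $S_v=S(W_v)$. Let $\lambda$ be a functional with kernel $H_1$, and let $h$ span $H_m$. In a space with basis $g_{-1},\dots,g_{m+1}$, let $C'_v$ be spanned by
\[
g_{-1}+\lambda(b_v)g_0,\qquad g_i\ \ (i\in S_v\setminus\{m\}),\qquad g_m+\psi_v(h)g_{m+1}\ \ (\text{if }m\in S_v).
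\]
The last vector makes sense because $m\in S_v$ means $h\in W_v$.

Let $v\to w$. Then $S_v\subset S_w$. If $0\in S_w$, then $g_0\in C'_w$, since $m\geqslant1$. Otherwise $W_w\subset H_1$, so $\lambda(b_v)=\lambda(b_w)$. Together with $\psi_w|_{W_v}=\psi_v$, this gives $C'_v\subset C'_w$. The two spaces in $\Pi_1$ differ because $\lambda(\delta)\neq0$, and those in $\Pi_n$ differ because $\varphi(h)\neq0$. Those in an interior pair differ because their sets $S_v$ differ. So $(C'_v)$ is a realisation, contrary to Theorem~\ref{thm:trivial}.

Therefore (ii) holds. Label the interior pairs so that
\begin{equation}\label{eq:split}
W_{y_j}=Q_{j-1},\qquad W_{x_j}=Q_{j-2}+\spn(\delta).
\end{equation}
Then $W_v\subset\ker\varphi$ for $v\in A$, and $\delta\in W_v$ for $v\in B$. Since $\varphi(\delta)\neq0$, (O1) follows from \eqref{eq:data}. The functions $\varphi(b_v)$ on $A$ and $\psi_v(\delta)$ on $B$ are constant along edges. Their values on $\Pi_1$ and on $\Pi_n$, respectively, differ by $\varphi(\delta)$. This proves (O2).
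\end{proof}

\begin{theorem}\label{thm:class}
For $n\geqslant3$, the product $\langle\alpha_1,\dots,\alpha_n\rangle_\mg$ of two-component classes is defined and non-trivial if and only if $G$ is an obstruction graph.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:rigid}, Theorem~\ref{thm:trivial} and Lemma~\ref{lem:O3}. Conversely, by (O1) the partition $J_1,\dots,J_n$ is admissible. By (O2) we can choose $\sigma$ and $\tau$ whose values on $\Pi_1$ and $\Pi_n$, respectively, differ by $1$. Proposition~\ref{prop:AB} then gives a defining system for unit multiples of the $\alpha_j$. The product is non-trivial by Lemma~\ref{lem:O3} and Theorem~\ref{thm:trivial}.
\end{proof}

The same argument describes the values of the product.

\begin{prop}
Let $\kk$ be a field and $G$ an obstruction graph. Every element of $\langle\alpha_1,\dots,\alpha_n\rangle_\mg$ is the cup product of a class in $\widetilde H^0(\K_A)$ and a class in $\widetilde H^0(\K_B)$.
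\end{prop}

\begin{proof}
The labelling is unique: by the proof of Lemma~\ref{lem:O3}, ladders lead from $\Pi_1$ to $y_j$ and from $x_j$ to $\Pi_n$, and no vertex has both properties. So every defining system satisfies \eqref{eq:split}. The $Q_c$ are defined over $\kk$. Choose $q_c\in Q_c\setminus Q_{c-1}$. Then $\delta,q_1,\dots,q_{n-2}$ is a basis of $W$, and each $W_v$ is spanned by a subset of it.

The vertices with $q_c\notin W_v$ form the set $N_c=\Pi_1\cup\dots\cup\Pi_c\cup\{x_{c+1}\}$. By (O3), $N_1$ is connected. For $c\geqslant2$, (O3) also gives $y_c\sim x_{c+1}$, and an edge from one of these two vertices to $N_{c-1}$. So each $N_c$ is connected, and by \eqref{eq:data} the $q_c$-coordinate of $b_v$ is constant on it.

Hence $b_v=b+\sigma(v)\delta+\eta_v$, where $b$ is fixed, $\eta_v\in W_v$, and $\sigma$ vanishes on $B$ and is constant along edges in $A$. The terms $\eta_v$ contribute the coboundary $\psi_v(\eta_v)-\psi_w(\eta_w)$ to $\omega(v,w)$. What remains is $\sigma(v)\psi_w(\delta)$ on edges from $A$ to $B$, and zero on other edges. By \eqref{eq:product}, this is a cup product.
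\end{proof}

\begin{exmp}
For $n=3$ the conditions read as follows. The vertex $x_2$ is adjacent to both vertices of $\Pi_1$, and $y_2$ to both vertices of $\Pi_3$. The non-neighbours of $y_2$ in $\Pi_1$ and the non-neighbours of $x_2$ in $\Pi_3$ form two non-empty sets, which are completely joined. Up to isomorphism these are the eight graphs of \cite{GL1}.
\end{exmp}

\begin{exmp}\label{ex:Ln}
Let $L_n$ be the graph on $x_1,y_1,\dots,x_n,y_n$ whose missing edges are
\[
\{x_i,y_k\},\qquad i\leqslant k,\quad(i,k)\neq(1,n),
\]
and let $J_j=\{x_j,y_j\}$. This graph carries Limonchenko's product \cite{L1}. It is also the $1$-skeleton produced by \cite[Construction~3.5]{GL2} from $n$ copies of $S^0$. Here $x_1$ is isolated in $A$ and $y_n$ is isolated in $B$. Each vertex of $A$ is adjacent to every vertex of $B$ of larger index. So $L_n$ is an obstruction graph.
\end{exmp}

\section{Vanishing via inhomogeneous defining systems}\label{sec:vanish}

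By Proposition~\ref{prop:AB}, the cocycle of an $n$-fold product is also the cocycle of a shorter product on a different partition. If the degrees match, an ordinary defining system has room for both, and the two cocycles can be made to cancel.

\begin{lemma}\label{lem:insert}
Let $(a_{ik})$ and $(a'_{pq})$ be multigraded defining systems of level one on partitions $J_1,\dots,J_n$ and $P_1,\dots,P_m$ of $V$, with associated cocycles $\omega$ and $\omega'$. Divide $\{1,\dots,n\}$ into consecutive intervals $[i_p,k_p]$, $1\leqslant p\leqslant m$, with $i_p<k_p$. Suppose that $|P_p|=|J_{i_pk_p}|$, and that $P_p$ meets $J_{i_p-1}$ and $J_{k_p+1}$ whenever these sets exist. Then adding each $a'_{pq}$ to $a_{i_pk_q}$ gives a defining system for the same classes as $(a_{ik})$, with associated cocycle $\omega+\omega'$.
\end{lemma}

\begin{proof}
The degrees agree, and no $a_{jj}$ is changed. In \eqref{eq:MC}, every product of an entry of one system with an adjacent entry of the other vanishes by \eqref{eq:overlap}.
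\end{proof}

\begin{theorem}\label{thm:vanish}
Let $\alpha_1,\dots,\alpha_n$ be two-component classes on disjoint sets, and suppose that they have a multigraded defining system. Then the ordinary product $\langle\alpha_1,\dots,\alpha_n\rangle$ contains zero in each of the following cases.
\begin{enumerate}
\item[(a)] All the classes have degree three and $n\geqslant4$.
\item[(b)] All the classes have degree at most $D+1$ and $n\geqslant D(2D+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that the multigraded product is non-trivial, so $G$ is an obstruction graph. Let $(a_{ik})$ be the system in the proof of Theorem~\ref{thm:class}, with cocycle $\omega$. Any other admissible partition gives a system $(a'_{pq})$ by Construction~\ref{cons:AB}. Replacing $\sigma$ by $-\sigma$ in that system if necessary, we arrange that its cocycle is $-\omega$.

(a) Here $|A|=|B|=n$. If $n=2c$, take the partition $A,B$ and the intervals $[1,c]$, $[c+1,n]$. Since $c\geqslant2$, we have $y_{c+1}\in A\cap J_{c+1}$ and $x_c\in B\cap J_c$. Lemma~\ref{lem:insert} gives a defining system with cocycle zero.

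If $n=2c-1$, then $c\geqslant3$. Take the admissible partition
\[
P_1=A\setminus\{y_c\},\qquad P_2=J_c,\qquad P_3=B\setminus\{x_c\}.
\]
Then $a'_{22}=a_{cc}$ and $|P_1|=|P_3|=2(c-1)$. Add
\[
a'_{11},\ a'_{12},\ a'_{23},\ a'_{33}\qquad\text{to}\qquad a_{1,c-1},\ a_{1c},\ a_{cn},\ a_{c+1,n},
\]
respectively. The degrees agree. The equations for $(1,c)$ and $(c,n)$ acquire the terms $\overline{a}{}'_{11}a_{cc}=da'_{12}$ and $\overline{a}_{cc}a'_{33}=da'_{23}$, so they still hold. Every other product of a new entry with an old one vanishes by \eqref{eq:overlap}, because $y_{c+1}\in P_1\cap J_{c+1}$ and $x_{c-1}\in P_3\cap J_{c-1}$. Products of two new entries occur only in the associated cocycle, where their sum is $-\omega$. So the new system has cocycle zero.

(b) Choose $c$ with $|J_{1,c-1}|<|A|\leqslant|J_{1c}|$. Since $|A|,|B|\geqslant n$ and $|J_j|\leqslant D$, both $c$ and $n-c+1$ are at least $2D+1$. Put
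\[
\beta=|A|-|J_{1,c-1}|,\qquad \gamma=|J_{1,c+1}|-|A|.
\]
As $D\geqslant2$, we have $1\leqslant\beta\leqslant D\leqslant n-c-2$ and $1\leqslant\gamma\leqslant2D-1\leqslant c-2$. Every interior $J_j$ meets both $A$ and $B$. So there is a set $Y'\subset A\cap J_{c+2,n-1}$ of size $\beta$ that meets $J_{c+2}$, and a set $X'\subset B\cap J_{2,c-1}$ of size $\gamma$ that meets $J_{c-1}$. By (O1), the partition
\[
A\setminus Y',\qquad X'\cup Y',\qquad B\setminus X'
\]
is admissible. Lemma~\ref{lem:insert} applies with the intervals $[1,c-1]$, $[c,c+1]$ and $[c+2,n]$.
\end{proof}

\begin{remark}
A multigraded defining system exists whenever all shorter products of consecutive classes equal $\{0\}$, since its entries can then be chosen one at a time. By Lemma~\ref{lem:low}, it also exists whenever $n=4$ and the product is defined. For $n\geqslant5$ we do not know whether (a) extends to products that have only inhomogeneous defining systems.
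\end{remark}

\begin{exmp}\label{ex:four}
The case of $L_4$ can be checked directly. The elements
\[
s=t_{x_1}u_{y_1}u_{y_2}u_{y_3},\qquad s'=t_{y_4}u_{x_2}u_{x_3}u_{x_4}
\]
are cocycles of degree five, and $[\omega]=\pm[ss']$. The entries $a_{12}$ and $a_{34}$ also have degree five. By \eqref{eq:overlap},
\[
sa_{33}=sa_{34}=a_{22}s'=a_{12}s'=0.
\]
So we may add $\lambda s$ to $a_{12}$ and $s'$ to $a_{34}$ without changing any other entry. This adds $\lambda ss'$ to $\omega$, and one of $\lambda=\pm1$ gives the zero class.

Non-formality is not affected. For any $n\geqslant3$, the partition $A\setminus\{y_2\}$, $J_2$, $B\setminus\{x_2\}$ of $L_n$ carries three two-component classes whose graph is $L_3$. Their ordinary triple product is non-trivial by Theorem~\ref{thm:class} and Lemma~\ref{lem:low}.
\end{exmp}

\section{Non-trivial Massey products in $2$-truncated cubes}

\subsection{Ordinary defining systems in degree three}

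We now allow arbitrary classes in $H^3(\ZK)$ and arbitrary systems. The differential is injective on the level zero part of $R$ in positive degrees. By induction on $k-i$, no $a_{ik}$ has a component of level zero. Taking the level two part of \eqref{eq:MC}, we see that the level one components of a null system again form a null system. So it is enough to consider
\[
a_{ik}=\sum_v\theta_v\bigl((M_v)_{i-1,k}\bigr).
\]
Here $M_v$ is a strictly upper triangular matrix with rows and columns $0,\dots,n$, whose $(a,b)$-entry lies in $u_v\Lambda$ and has degree $2(b-a)$.

The derivation $D_v=u_v\,\partial/\partial u_v$ fixes the monomials containing $u_v$ and kills the others. Consider the operators $\nabla_v=D_v-M_v$ on $\Lambda^{n+1}$. Their commutators are the matrices
\[
F_{vw}=[\nabla_v,\nabla_w]=D_w(M_v)-D_v(M_w)+[M_v,M_w],
\]
which are divisible by $u_vu_w$. By \eqref{eq:product}, equation \eqref{eq:MC} for $(i,k)$ says that $(F_{vw})_{i-1,k}=0$ for every edge $\{v,w\}$. Thus a null system is a family of operators $\nabla_v$ that commute along edges. We write $E_{ab}$ for the matrix units.

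\subsection{A construction of non-trivial products}

\begin{cons}\label{cons:plus}
Let $n\geqslant3$. For $1\leqslant j\leqslant n$, put $\Gamma_j=\{y_{j-1},x_{j+1}\}$, omitting $y_0$ and $x_{n+1}$. Form $L_n^+$ from $L_n$ by adding vertices $p_j,q_j$ for $1\leqslant j\leqslant n$. Join $q_j$ to every vertex of $L_n$, and join $p_j$ to every vertex of $L_n$ outside $\Gamma_j$. There are no edges between new vertices. Let $\K$ be any complex with $1$-skeleton $L_n^+$. Put $\xi_j=u_{x_j}u_{y_j}$, $\zeta_j=u_{p_j}u_{q_j}$ and
\[
\beta_j=[\theta_{p_j}\zeta_j-\theta_{x_j}\xi_j]\in H^3(\ZK).
\]
\end{cons}

\begin{prop}\label{prop:defined}
The product $\langle\beta_1,\dots,\beta_n\rangle$ is defined.
\end{prop}

\begin{proof}
Let $N=\sum_j\xi_jE_{j-1,j}$ and $g=(1-N)^{-1}$. Put
\[
M_{x_i}=-\xi_iE_{i-1,i}\,g,\qquad M_{y_i}=0,\qquad M_{p_j}=\zeta_j\Psi_j,\qquad M_{q_j}=0,
\]
where $\Psi_j=g^{-1}E_{j-1,j}$. The superdiagonal entries represent the $\beta_j$. On $L_n$, apart from the corner entry $(0,n)$, this is Construction~\ref{cons:AB} with $f_{ik}$ equal to $-1$ at $x_i$ and zero elsewhere. So $F_{vw}$ vanishes outside the corner for every edge of $L_n$.

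We have $\nabla_{y_i}=D_{y_i}$ and $\nabla_{x_i}=g^{-1}\circ D_{x_i}\circ g$. These operators commute with $D_{p_j}$, $D_{q_j}$ and $\zeta_j$. Omitting terms whose indices are out of range,
\[
\Psi_j=E_{j-1,j}-\xi_{j-1}E_{j-2,j},\qquad g\Psi_jg^{-1}=E_{j-1,j}-\xi_{j+1}E_{j-1,j+1}.
\]
Hence $\Psi_j$ commutes with $\nabla_{y_i}$ for $i\neq j-1$, and with $\nabla_{x_i}$ for $i\neq j+1$. So $F_{vw}=0$ on every new edge.
\end{proof}

\begin{prop}\label{prop:nontrivial}
The ordinary product $\langle\beta_1,\dots,\beta_n\rangle$ does not contain zero.
\end{prop}

\begin{proof}
Suppose that there is a null system. We will obtain a multigraded null system on $L_n$, contradicting Example~\ref{ex:Ln} and Theorem~\ref{thm:class}.

\emph{Step 1: the constraint imposed by the new vertices.}
If $v\in L_n\setminus\Gamma_j$, then $\nabla_v$ commutes with $\nabla_{p_j}$ and $\nabla_{q_j}$, and hence with $F_{p_jq_j}$. This matrix is divisible by $\zeta_j$. Let $\Phi_j$ be the coefficient of $\zeta_j$ in it, with the other new variables set to zero. From now on, set all new variables to zero in the $M_v$ too. We obtain a null system on $L_n$ for the classes of $J_j=\{x_j,y_j\}$, together with strictly upper triangular matrices $\Phi_j$ such that
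\begin{equation}\label{eq:Phi}
D_v(\Phi_j)=[M_v,\Phi_j]\qquad(v\notin\Gamma_j).
\end{equation}
The $(a,b)$-entry of $\Phi_j$ has degree $2(b-a-1)$. By the definition of the classes $\beta_i$, the constant term of $\Phi_j$ is $E_{j-1,j}$.

Write $(M_v)_{i-1,k}=\sum_Pf^P_{ik}(v)u_P$, where $f^P_{ik}$ is a function on a set $P$ of size $2(k-i+1)$. Conjugating all the $\nabla_v$ and $\Phi_j$ by $1+\lambda u_PE_{i-1,k}$ preserves the properties above. It adds the constant $\lambda$ to $f^P_{ik}$, and otherwise changes only entries with larger $k-i$.

\emph{Step 2: the inductive statement.}
Call $(i,k)$ \emph{interior} if $1<i\leqslant k<n$. For $(i,k)\neq(1,n)$, call $f^P_{ik}$ \emph{relevant} if $(i,k)$ is interior or $P$ meets $\{y_1,x_n\}$. Call it \emph{stray} if $P\neq J_{ik}$. We claim that, after conjugation, all relevant stray functions vanish.

Suppose that this holds for all intervals shorter than $[i,k]$, and that either $f^P_{ik}$ is relevant or $(i,k)=(1,n)$. Then every non-zero term $f^{P'}_{ir}f^{P''}_{r+1,k}$ with $P=P'\sqcup P''$ has
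\begin{equation}\label{eq:nostray}
P'=J_{ir},\qquad P''=J_{r+1,k}.
\end{equation}
This is clear if both factors are interior. If exactly one is interior, it is not stray, so its set avoids $y_1$ and $x_n$, and the other factor is relevant. If neither is interior, then $(i,k)=(1,n)$ and $P$ contains all vertices of $L_n$. The factor containing $y_1$ is then relevant, and the other has the complementary set.

Once the claim is proved, \eqref{eq:nostray} shows that the functions $f_{ik}^{J_{ik}}$ form a multigraded null system, as required.

We prove the claim by induction on $k-i$. It suffices to show that each relevant stray function $f=f^P_{ik}$ is constant. For $i=k$ this holds because the $i$th class is supported on $J_i$. Let $i<k$, so $|P|\geqslant4$. By \eqref{eq:nostray}, the equation for $f$ has no quadratic terms, so $f$ is constant along edges.

Suppose that $f$ is not constant. The $x_j$ form a clique, as do the $y_j$. Hence $P=X'\sqcup Y'$ for non-empty subsets of these cliques with no edges between them, and $f$ takes different values on $X'$ and $Y'$. No index in $X'$ exceeds an index in $Y'$. This has three consequences.
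\begin{enumerate}
\item[(1)] $P$ contains at most one of the sets $J_j$.
\item[(2)] If $P$ meets $\{y_1,x_n\}$, then $X'=\{x_1\}$ or $Y'=\{y_n\}$, so $P$ contains no $J_j$ with $1<j<n$.
\item[(3)] $P$ contains at most one vertex of each $\Gamma_j$.
\end{enumerate}

\emph{Step 3: if $k<n$, then $f$ is constant on $P\setminus\Gamma_{k+1}$.}
Put $\Phi=\Phi_{k+1}$ and set the variables outside $P$ to zero. A superscript $Q$ denotes the coefficient of $u_Q$. By (3), every non-empty $Q\subset P$ of even size contains a vertex $v\notin\Gamma_{k+1}$. For any such $v$, equation \eqref{eq:Phi} gives
\[
\Phi^Q=[M_v,\Phi]^Q.
\]
The right side involves only coefficients $\Phi^{Q'}$ with $Q'\subsetneq Q$. Columns $0,\dots,k$ of $\Phi$ have zero constant term, and their equations involve no later column of $\Phi$. By induction on $|Q|$, these columns vanish. So the entries $\phi_a=\Phi_{a,k+1}$ satisfy $\phi_k=1$ and
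\[
\phi_a^Q=\sum_{a<b\leqslant k}\bigl((M_v)_{ab}\,\phi_b\bigr)^Q.
\]
For $i\leqslant a<k$, the entries of $M_v$ in this sum belong to shorter interior intervals. By the inductive hypothesis, $\phi_a^Q\neq0$ therefore implies $J_{a+1}\subset Q$. Taking $a=i-1$ and $Q=P$, we get
\[
\phi_{i-1}^P=f(v)+\sum_{i\leqslant b<k}\bigl((M_v)_{i-1,b}\,\phi_b\bigr)^P\qquad(v\in P\setminus\Gamma_{k+1}).
\]
A non-zero summand requires $J_{b+1}\subset P$, where $i<b+1<n$. If $i=1$, this contradicts (2). If $i>1$, the inductive hypothesis also requires $J_i\subset P$, which contradicts (1). So $f(v)=\phi^P_{i-1}$ does not depend on $v\in P\setminus\Gamma_{k+1}$.

The same argument with rows in place of columns, applied to $\Phi_{i-1}$, shows that $f$ is constant on $P\setminus\Gamma_{i-1}$ if $i>1$.

\emph{Step 4: conclusion.}
If $f$ is constant on $P\setminus\Gamma_j$, then one of $X',Y'$ is a single vertex of $\Gamma_j$. Since $|P|\geqslant4$, at most one of $X',Y'$ is a single vertex. If $(i,k)$ is interior, Step~3 puts this vertex in $\Gamma_{i-1}\cap\Gamma_{k+1}$, which is empty. Otherwise, by (2), it is $x_1$ or $y_n$, and neither lies in any $\Gamma_j$. In both cases we have a contradiction, so $f$ is constant.
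\end{proof}

\begin{theorem}\label{thm:exist}
For every $n\geqslant3$ there is a $2$-truncated cube $\mathcal P$ of dimension $4n$ whose moment-angle manifold has classes $\beta_1,\dots,\beta_n\in H^3(\mathcal Z_{\mathcal P};\mathbb Z)$ with the following property. Over $\mathbb Z$ and over every field, the ordinary Massey product $\langle\beta_1,\dots,\beta_n\rangle$ is defined and does not contain zero.
\end{theorem}

\begin{proof}
Identify the $4n$ vertices of $L_n^+$ with those of a facet of the $4n$-dimensional cross-polytope. In the boundary complex, perform a stellar subdivision at each pair that is a missing edge of $L_n^+$. Each subdivision removes that edge and no other edge. It is dual to the truncation of a face of codimension two, so the resulting sphere is dual to a $2$-truncated cube $\mathcal P$. Its full subcomplex on the chosen vertices has $1$-skeleton $L_n^+$. The result follows from Propositions~\ref{prop:defined} and~\ref{prop:nontrivial}.
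\end{proof}

\end{document}
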